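\documentclass[10pt]{amsart}
\usepackage{amsmath, amssymb}
\usepackage[left=1.45in, right=1.45in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{thm}{Main Theorem}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\numberwithin{equation}{section}

\DeclareMathOperator{\Sym}{Sym}

\begin{document}

\title[Small Cancellation for Random Branched Covers]
{A Short Proof of Small Cancellation for Random Branched Covers}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Cho, Lafont and Skipper showed that, for each $\lambda>0$, a random $n$-fold branched cover of an acceptable finite $2$-complex is asymptotically almost surely homotopy equivalent to a $C'(\lambda)$ complex. We give a short, elementary proof. Its only probabilistic step is a union bound showing that the small disks of the cover are far apart. The same proof bounds the probability of failure by $O(\lambda^{-6}n^{-1})$, so $\lambda$ may tend to zero polynomially in $n$.
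\end{abstract}

\maketitle

\section{Introduction}

Random constructions are a rich source of hyperbolic groups. In Gromov's models \cite{Gro93} the relators are long random words, and small cancellation, when it holds, comes from the fact that such words have little in common. Branched covers are another source of negative curvature, as in the examples of Gromov and Thurston \cite{GT87}.

Cho, Lafont and Skipper \cite{CLS25} combined the two ideas. Let $X$ be a finite connected $2$-complex. A uniformly random homomorphism $\sigma$ from the free group $\pi_1(X^{(1)})$ to $\Sym(n)$ defines an $n$-sheeted cover of the $1$-skeleton. Filling in the lifts of the attaching maps yields the \emph{random branched cover} $X(\sigma)$. The purpose of this note is to give a simpler proof of their main theorem, which we obtain in the following quantitative form.

\begin{thm}
For every acceptable finite polygonal $2$-complex $X$ there is a constant $c$ with the following property. For all $n\geq 1$ and $0<\lambda\leq 1$, with probability at least $1-c\lambda^{-6}n^{-1}$, the random $n$-fold branched cover $X(\sigma)$ is homotopy equivalent to a finite polygonal $2$-complex satisfying geometric $C'(\lambda)$-small cancellation. In particular, for each fixed $\lambda>0$, this holds with probability tending to $1$ as $n\to\infty$.
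\end{thm}

The last sentence is the theorem of \cite{CLS25}, and the terminology is theirs. A $2$-complex is \emph{polygonal} if its $2$-cells, or \emph{disks}, are polygons attached along closed edge paths; monogons and bigons are allowed. A connected polygonal complex $X$ is \emph{acceptable} if:
\begin{enumerate}
\item the free group $\pi_1(X^{(1)})$ has rank at least two;
\item no attaching loop is trivial or a proper power in this group, and the attaching loops of distinct disks are not freely homotopic in $X^{(1)}$, however they are oriented.
\end{enumerate}
Our proof does not use (1), which serves to make $X(\sigma)$ connected with probability tending to $1$ \cite{Dix69}. As noted in \cite{CLS25}, the case $\lambda=1/6$ and small cancellation theory \cite{LS77, Gro87, Wis04} then show that $X(\sigma)$ is asymptotically almost surely aspherical, with hyperbolic and cubulable fundamental group.

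We keep two ideas from \cite{CLS25}: overlaps between disks have bounded length, and the small disks should be collapsed to points. The proofs differ in how the effect of the collapse is controlled.
\begin{itemize}
\item In \cite{CLS25} the small disks are counted, using a theorem of Hanany and Puder \cite{HP23} on word measures. The count bounds how many overlaps the collapse can join together, and leads to a division into small, medium and large disks. Here we show instead that the small disks are \emph{far apart}. The collapse then changes each remaining boundary only in short, well separated arcs. The number of small disks plays no role, and neither word measures nor medium disks are needed.
\item Two separate enumerations in \cite{CLS25} show that the small disks are embedded and that they are disjoint. Here both facts, and the separation, follow from one statement, Proposition~\ref{prop:circle}.
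\item The complex we construct has cyclically reduced attaching loops, which the collapse alone does not guarantee (Section~\ref{subsec:backtrack}).
\end{itemize}

The probabilistic tool is not new. Lemma~\ref{lem:trace} is the argument of Broder and Shamir \cite{BS87}; see also \cite[Lemma 5.7]{Fri08}. The principle that short cycles in a random cover are far apart is known as tangle-freeness \cite{Fri08, Bor20}. The observation that a cyclically reduced loop whose image has only one cycle must wind around a circle is used by Linial and Puder \cite[Section 4]{LP10}. We prove everything we need, apart from textbook facts about free groups, covering spaces and CW complexes.

Section~\ref{sec:prelim} fixes definitions and Section~\ref{sec:random} describes the disks of a random branched cover. Section~\ref{sec:proof} proves the Main Theorem for presentation complexes, and Section~\ref{subsec:multi} deduces the general case.

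\section{Preliminaries}\label{sec:prelim}

Paths are edge paths, and $|p|$ is the length of $p$. A path is \emph{reduced} if no edge in it is immediately followed by its inverse. A loop is \emph{cyclically reduced} if it has positive length and all its rotations are reduced. We write $\ell(D)$ for the perimeter of a disk $D$. We use two standard ways of modifying a CW complex without changing its homotopy type: collapsing a contractible subcomplex to a point, and changing attaching maps by homotopies \cite[Propositions 0.17 and 0.18]{Hat02}.

\subsection{Branched Coverings}\label{subsec:branched}

Let $X$ be a finite polygonal complex and $G\to X^{(1)}$ an $n$-sheeted cover. For each disk $D$ of $X$, the pullback of this cover along the attaching map $\partial D\to X^{(1)}$ is a disjoint union of circles, which maps to $G$. Attach one disk to $G$ along each of these circles. The result $\widehat X$ is an $n$-fold cover of $X$ branched over the centers of the disks.

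A \emph{side} of a disk $D$ is an edge of the polygon $\partial D$, taken before attaching, together with a direction. Thus $D$ has $2\ell(D)$ sides, and each lies over an oriented edge of the $1$-skeleton. By the definition of a pullback,
\begin{equation}\label{eq:sides}
\parbox{0.82\textwidth}{a side of $\widehat X$ is determined by its image in the set of sides of $X$ together with the oriented edge of $G$ over which it lies.}
\end{equation}

\subsection{Small Cancellation Conditions}

The \emph{ray} of a side of $D$ is the infinite path in the $1$-skeleton obtained by starting with that side and running around $\partial D$ forever in its direction.

\begin{definition}
An \emph{overlap} of $D$ is a finite path that begins both the ray of a side of $D$ and the ray of a different side, belonging to $D$ or to another disk. A polygonal complex satisfies \emph{geometric $C'(\lambda)$-small cancellation} if its attaching loops are cyclically reduced and every overlap of every disk $D$ has length less than $\lambda\,\ell(D)$.
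\end{definition}

Every piece of positive length in the sense of \cite[Section 2.2]{CLS25} is an overlap in this sense, so our condition implies the one used there.

\section{Random Branched Coverings}\label{sec:random}

\subsection{The random model}

In this section and the next, $X$ is the presentation complex of
\[
\langle x_1,\dots,x_t\mid r_1,\dots,r_s\rangle ,
\]
and it is acceptable with cyclically reduced relators. So no $r_i$ is trivial or a proper power, and $r_i$ is not conjugate to $r_j^{\pm1}$ for $i\neq j$.

Let $\sigma_1,\dots,\sigma_t$ be independent uniform elements of $\Sym(n)$. Let $G$ be the graph on $\{1,\dots,n\}$ with an edge labeled $x_i$ from $v$ to $\sigma_i(v)$ for all $i$ and $v$. Every word in the letters $x_i^{\pm1}$ has exactly one \emph{lift} to a path in $G$ starting at a given vertex. The complex $X(\sigma)$ is the branched cover associated with $G\to X^{(1)}$. It has one disk for each cycle of the permutation by which $r_i$ acts on the vertices, for $1\leq i\leq s$, and the boundary of this disk spells $r_i^m$, where $m$ is the length of the cycle. In particular, all its attaching loops are cyclically reduced.

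\subsection{Overlaps in branched covers}

Our first lemma is a form of \cite[Lemma 2.7]{CLS25}, the bound on the length of overlaps, stated directly for the covers.

\begin{lemma}\label{lem:overlap}
There is an integer $P\geq1$, depending only on $X$, such that every overlap in every $X(\sigma)$ has length less than $P$.
\end{lemma}

\begin{proof}
The ray of a side of $X$ spells $uuu\cdots$, where $u$ is a rotation of some $r_i^{\pm1}$. As $u$ is not a proper power, the least period of the ray is $|u|$, so the ray determines $u$. In turn $u$ determines the side. It determines $i$ by acceptability; it determines the direction, since no nontrivial element of a free group is conjugate to its inverse; and it determines the position, since the $|u|$ rotations of $u$ are distinct. So the finitely many sides of $X$ have distinct rays, and we can choose $P$ so that any two of these rays differ within their first $P$ edges.

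If the rays of two sides of $X(\sigma)$ share their first $P$ edges, then these sides project to the same side of $X$ and lie over the same oriented edge of $G$. By \eqref{eq:sides} they are equal.
\end{proof}

\subsection{Disks in random branched covers}

\begin{lemma}[Broder--Shamir]\label{lem:trace}
Fix a word of length at most $k$. The probability that the image in $G$ of one of its lifts has more edges than vertices is at most $k^4/n$.
\end{lemma}

\begin{proof}
Fix an initial vertex and follow the lift letter by letter, revealing an edge of $G$ only when it is first used. Call a step a \emph{coincidence} if it reveals a new edge and ends at a vertex already visited. Any other step adds to the image either nothing, or one edge and one vertex. The image starts as a single vertex, so it can end with more edges than vertices only if there are at least two coincidences.

Suppose a step reveals a new edge labeled $x_i$, at a time when $a$ edges with this label have been revealed and $b\leq k$ vertices have been visited. Given the past, the step ends at a vertex chosen uniformly among $n-a$ vertices, and the $a$ excluded vertices have all been visited. So it is a coincidence with conditional probability $(b-a)/(n-a)\leq b/n\leq k/n$. Hence two prescribed steps are both coincidences with probability at most $(k/n)^2$. Now sum over at most $k^2$ pairs of steps and $n$ initial vertices.
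\end{proof}

Given a real number $L\geq 5P$, call a disk $D$ of $X(\sigma)$ \emph{small} if $\ell(D)\leq L$, and \emph{large} otherwise.

\begin{proposition}\label{prop:circle}
With probability at least $1-81s^2(2t)^{5P}L^6/n$, the following holds.
\begin{itemize}
\item[$(*)$] Let $D,D'$ be small disks, possibly equal, and let $w$ be a reduced path with $0\leq |w|<5P$ from a vertex of $D$ to a vertex of $D'$. Then the union $H\subset G$ of the images of $\partial D$, $w$ and $\partial D'$ is a circle.
\end{itemize}
\end{proposition}

\begin{proof}
Going around $\partial D$, along $w$, and around $\partial D'$ exhibits $H$ as the image of a lift of a word of length at most $3L$. The first and last parts of this word are rotations of powers $r_i^m$ with $1\leq m\leq L/|r_i|$, so there are at most $sL$ choices for each. There are at most $(2t)^{5P}$ choices for the middle part. By Lemma~\ref{lem:trace}, outside an event of probability at most $(sL)^2(2t)^{5P}(3L)^4/n$, every such $H$ has no more edges than vertices, that is, average degree at most two.

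Every vertex of $H$ lies on a cyclically reduced loop in $H$ or is an interior vertex of the reduced path $w$, so it has degree at least two. Thus all degrees equal two. Being connected, $H$ is a circle.
\end{proof}

\section{Proof of the Main Theorem}\label{sec:proof}

Let $0<\lambda\leq1$ and put $L=6P/\lambda$. By Proposition~\ref{prop:circle}, property $(*)$ fails with probability at most $c\lambda^{-6}n^{-1}$, where $c$ depends only on $X$. We assume $(*)$ and construct a $C'(\lambda)$ complex $Y$ homotopy equivalent to $X(\sigma)$.

\medskip
\noindent\textbf{Fact 1.} \emph{The closed small disks are embedded and pairwise disjoint.}
\smallskip

Apply $(*)$ with $|w|=0$. It shows that the attaching loop of each small disk covers a circle in $G$, and that two small disks which meet cover the same circle. An infinite reduced path in a circle is determined by its first oriented edge. So two different sides of small disks cannot lie over the same oriented edge: they would have the same ray, contrary to Lemma~\ref{lem:overlap}. Hence each of these circles is covered by only one small disk, and only once. This proves Fact~1.

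\medskip
Let $S\subset G$ be the union of these circles. Collapse each small disk to a point, and then cyclically reduce the attaching loops of the large disks. By Fact~1, the resulting complex $Y$ is homotopy equivalent to $X(\sigma)$. Its edges are the edges of $G$ not in $S$.

\medskip
\noindent\textbf{Fact 2.} \emph{In passing to $Y$, the boundary of a large disk $D$ is either unchanged, or is cut into arcs that are alternately deleted and retained. The deleted arcs have length less than $3P$, and the retained arcs have length greater than $3P$.}
\smallskip

If $\partial D$ uses no edge of $S$, it remains cyclically reduced and is unchanged. Otherwise, note that a reduced path in $S$ runs along the boundary of a single small disk. So any stretch of a ray of $D$ that lies in $S$ is an overlap, and has length less than $P$. We can therefore write the attaching loop of $D$ as
\[
b_1w_1b_2w_2\cdots b_kw_k,
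\]
where $b_j$ lies in $S$ and $0<|b_j|<P$, while $w_j$ has positive length and no edge in $S$. Both ends of $w_j$ are on small disks. Hence $|w_j|\geq 5P$, since otherwise $(*)$ would give a circle $H$ properly containing one of the circles of $S$.

The collapse turns this loop into $w_1w_2\cdots w_k$. With indices modulo $k$, let $q_j$ be the longest initial segment of $w_{j+1}$ whose inverse is a terminal segment of $w_j$. The path $q_j$ can be read along $\partial D$ in both directions, so it is an overlap in $X(\sigma)$ and $|q_j|<P$. Cancel each $q_j^{-1}q_j$. What remains of each $w_j$ has length greater than $5P-2P=3P$, and the resulting loop is cyclically reduced by the maximality of the $q_j$. The arcs deleted from $\partial D$ are the $q_j^{-1}b_{j+1}q_j$, of length less than $3P$. This proves Fact~2.

\medskip
\noindent\textbf{Fact 3.} \emph{Every overlap in $Y$ has length less than $3P$.}
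\smallskip

Regard the sides of $Y$ as the retained sides of $X(\sigma)$, and call a point where an arc was deleted from a boundary a \emph{seam}. Suppose that a path $p$ of length $3P$ begins the rays of two different sides of $Y$. By Fact~2, each ray meets at most one seam while traversing $p$. These seams cut $p$ into at most three parts, so $p$ has a subpath $p'$ of length $P$ in whose interior neither ray meets a seam. The two rays begin $p'$ at different sides, because advancing one step along the boundary is a permutation of the sides of $Y$. Thus $p'$ is already an overlap in $X(\sigma)$, contrary to Lemma~\ref{lem:overlap}. This proves Fact~3.

\medskip
By Fact~2, each large disk retains at least half of its perimeter. So every disk of $Y$ has perimeter greater than $L/2=3P/\lambda$, and Fact~3 shows that $Y$ satisfies $C'(\lambda)$. This proves the Main Theorem for presentation complexes with cyclically reduced relators. \qed

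\section{Concluding Remarks}

\subsection{Several vertices and unreduced relators}\label{subsec:multi}

The general case follows as in \cite[Section 5.1]{CLS25}. Let $X$ be any acceptable finite polygonal complex, and $T$ a spanning tree of $X^{(1)}$. Identify $\pi_1(X^{(1)})$ with the free group $\pi_1(X^{(1)}/T)$, so that $\sigma$ amounts to independent uniform permutations, one for each edge outside $T$. The preimage of $T$ in $X(\sigma)$ consists of $n$ disjoint trees, and collapsing them gives $(X/T)(\sigma)$. Now homotope the attaching loops of $X/T$ to cyclically reduced ones, obtaining a presentation complex $Z$. The homotopies lift to the cover, so
\[
X(\sigma)\simeq (X/T)(\sigma)\simeq Z(\sigma)
\]
for every $\sigma$. Acceptability depends only on the free group and the conjugacy classes of the attaching loops, so $Z$ is acceptable. Section~\ref{sec:proof} applies to $Z$, and the proof of the Main Theorem is complete.

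\subsection{Backtracking after the collapse}\label{subsec:backtrack}

The cancellation in Fact~2 does occur. Take the presentation $\langle x,y\mid x,\ yxy^{-1}x\rangle$. With probability bounded away from zero, the permutation assigned to $x$ has a fixed point, which carries a loop $g$ bounding a small disk. If $f$ is the $y$-edge ending at that point, then a disk above the second relator runs along $fgf^{-1}$, and the collapse turns this path into $ff^{-1}$. The geometric definition in \cite{CLS25} allows such backtracking, but classical small cancellation theory assumes cyclically reduced relators. This is why we have removed it.

\subsection{The rate of convergence}

The Main Theorem allows $\lambda$ to depend on $n$, provided that $\lambda n^{1/6}\to\infty$. We do not claim that this exponent is optimal. For fixed $\lambda\leq1/6$, however, the order $1/n$ of the failure probability cannot be improved in general. The complex $X$ of $\langle x,y\mid x,\ y,\ xy\rangle$ is acceptable and homotopy equivalent to $S^2$. For $n\geq2$, inclusion--exclusion shows that the two permutations have a common fixed point with probability at least
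\[
\frac1n-\frac1{2n(n-1)}\geq\frac1{2n}.
\]
In that event $X(\sigma)$ has a component isomorphic to $X$, whereas every component of a $C'(1/6)$ complex is aspherical.

\end{document}
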